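\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of the lower bound for 2-query LCCs\\ over large alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A locally correctable code (LCC) lets one repair any chosen symbol of a noisy
codeword after reading a few of its positions. Bhattacharyya, Gopi and Tal
(RANDOM 2017) proved that a zero-error $2$-query LCC
$\cC:\{0,1\}^k\to\Sigma^n$ tolerating a $\delta$ fraction of errors has length
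$n\ge\exp(\mathrm{poly}(\delta)\cdot k/\log|\Sigma|)$. We give a short,
self-contained proof, with the optimal factor $\Omega(\delta)$ in the exponent.

The proof applies the corrector directly to a mixture of two codewords, the true
one and a guess for it. It needs no normal form, matchings, smoothing,
concentration bounds or entropy. Its only probabilistic tools are averaging and
Markov's inequality.
\end{abstract}

\section{Introduction}

A code is \textsf{locally correctable} if each symbol of a codeword can be
recovered, with good probability, from a few queries to a corrupted copy of that
codeword. If only the message symbols have to be recovered, the code is
\textsf{locally decodable} (an LDC). This paper concerns the length of LCCs that
make two queries.

Over a small alphabet, even $2$-query LDCs need exponential length, by a theorem
of Kerenidis and de Wolf \cite{KdW04}. Over a large alphabet they do not: Katz
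and Trevisan \cite{KT00} proved a quadratic lower bound, and the private
information retrieval scheme of Dvir and Gopi \cite{DG16} gives codes of
subexponential length. Bhattacharyya, Gopi and Tal \cite{BGT17} showed that
correction is harder than decoding in this regime. Their theorem covers
\emph{zero-error} LCCs, whose corrector is non-adaptive and is never wrong on an
uncorrupted codeword. We reprove it, with $\delta$ in place of their $\delta^4$.

\begin{theorem}[Informal]\label{thm:main}
Every zero-error $2$-query LCC $\cC:\{0,1\}^k\to\Sigma^n$ that tolerates
$\delta n$ corruptions satisfies $n\ge\exp(\Omega(\delta k/\log|\Sigma|))$.
\end{theorem}

\subsection{Discussion of Main Result}\label{sec:discussion}

The proof in \cite{BGT17} has four parts.
\begin{enumerate}
\item A normal form splits the coordinates into two types. A coordinate of the
first type has a smooth one-query corrector that may err. One of the second type
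is determined by each pair in a matching of size $\Omega(\delta n)$.
\item The first type is recovered from a random sample by a weighted plurality
vote, analyzed with Hoeffding's inequality.
\item The second type is recovered by a propagation process on the matchings.
\item Fano's inequality turns the recovery algorithm into a bound on $|\cC|$.
\end{enumerate}
Dvir, Gopi, Gu and Wigderson \cite{DGGW20} later gave a new proof of the third
part, showing that $O(\delta^{-1}\log n)$ coordinates suffice to start the
propagation. Substituting it into \cite{BGT17} gives the simplest earlier proof
that we know. The other parts are still needed in that proof, because
\cite{DGGW20} assumes a large matching for every coordinate, and a zero-error LCC
need not have one.\footnote{For each $\sigma=(b,P)$, with $b$ a bit and $P$ a
pair in $\{2,\dots,n\}$, let the codeword $c^\sigma$ equal $\bot$ on $P$ and
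$\sigma$ elsewhere. To correct position $i$ of $z$, read $z_i$ and a random
$z_\ell$. Output $c^\sigma_i$ if $z_\ell=\sigma\ne\bot$, and $z_i$ otherwise.
This is a zero-error corrector when $\delta+2/n\le1/3$, but every pair that
determines the first coordinate contains it.}

Our contribution is to dispense with the division into types.
Lemma~\ref{lem:useful}, proved in a few lines from the definition, replaces the
first two parts. It lets one potential function handle all coordinates, and a
direct count then finishes the proof.

Two ingredients come from earlier work. Fixing a random coordinate and then
discarding coordinates that have become functions of others is the
restriction-and-contraction technique of \cite{DGGW20}, who trace it to Dvir,
Saraf and Wigderson \cite{DSW14}. Claim~\ref{claim:step} is a weighted version of
that step, and its merging resembles a round of Bor\r{u}vka's spanning tree
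algorithm. Also, using perfect completeness on the positions that the target
symbol fixes is a device from lower bounds for relaxed LDCs
\cite{BBC+23,GKMM25}. We use it here to improve a guess.

The bound is tight by the stacked Hadamard codes discussed in \cite{BGT17}; see
Remark~\ref{rem:tight}. We do not address the conjecture of \cite{BGT17} that the
zero-error hypothesis can be dropped.

\subsection{Proof Overview}

We reveal a uniformly random codeword $X$ one coordinate at a time. Throughout,
we keep a set of \emph{roots} such that each coordinate can be computed from the
revealed symbols and a single root. This partitions the coordinates into classes,
one for each root. We also keep the best guess for each root given the revealed
symbols. The potential is the expected number of wrong guesses, which is at most
$n$ at the start.

Consider a root $i$ with a small class $K$, and reveal a random coordinate
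$\ell$. Suppose the corrector for $i$ can query $\ell$ together with a position
outside $K$. Then $i$ becomes a function of another root, and the two classes can
be merged. Suppose instead that such $\ell$ are rare. Then the corrector
essentially pairs each fresh query with a position in $K$, and we can answer the
query to $K$ from our guess for $X_i$. If the guess is right, the corrector sees
a codeword, so its output is right. If the guess is wrong, we have introduced
only a few corruptions, so the output is right with probability $2/3$. Thus the
corrector cuts the error of the guess by a factor of three.

Either way, a root loses an $\Omega(\delta)$ fraction of its contribution to the
potential, on average. After $O(\delta^{-1}\log n)$ steps only $O(1/\delta)$
guesses are wrong in expectation, and we can afford to list the mistakes.

\section{Zero-error 2-query LCCs}\label{sec:prelim}

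Assume throughout that $n\ge2$, $|\Sigma|\ge2$ and $0<\tau\le1$. Once its coins
are fixed, a non-adaptive $2$-query corrector is a \emph{rule} $(j,k,R)$. It
reads positions $j,k\in[n]$, possibly equal, and applies a function
$R:\Sigma^2\to\Sigma$. The definition in \cite{BGT17} can therefore be stated as
follows.

\begin{definition}\label{def:lcc}
A nonempty set $\cC\subseteq\Sigma^n$ is a \emph{zero-error $(2,\tau)$-LCC} if
each $i\in[n]$ has a probability distribution on rules $(j,k,R)$ such that, for
all $c\in\cC$:
\begin{enumerate}
\item $\Pr[R(z_j,z_k)=c_i]\ge2/3$ whenever $z\in\Sigma^n$ differs from $c$ in at
most $\tau n$ positions;
\item $R(c_j,c_k)=c_i$ for every rule in the support.
\end{enumerate}
\end{definition}

Fix such a code and let $X$ be uniform on $\cC$. For $S\subseteq[n]$, write $X_S$
for the restriction of $X$ to $S$, and $S+\ell$ for $S\cup\{\ell\}$. We say that
$S$ \emph{determines} $i$ if $X_i$ is a function of $X_S$. Define
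\[
e_i(S)=\min_f\,\Pr[f(X_S)\ne X_i].
\]
The minimum is attained by guessing a most likely value of $X_i$ given $X_S$.
Enlarging $S$ cannot increase $e_i(S)$.

The next lemma is the only place where the corrector is used.

\begin{lemma}\label{lem:useful}
Let $S,K\subseteq[n]$ and $i\in[n]$, and suppose that $S+i$ determines every
element of $K$. Call $\ell\in[n]$ \emph{useful} if at least one of the following
holds:
\begin{enumerate}
\item[(a)] $\{j,\ell\}$ determines $i$ for some $j\notin K$;
\item[(b)] $e_i(S+\ell)\le e_i(S)/3$.
\end{enumerate}
Then there are at least $\tau n-|K|$ useful coordinates.
\end{lemma}

\begin{proof}
Let $B$ consist of $K$ and the useful coordinates, and suppose for contradiction
that $|B|<\tau n$. The two queries of any rule in the support for $i$ determine
$i$. If one of them is outside $B$, then it fails (a), so the other is in $K$.
Hence
\begin{equation}\label{eq:shape}
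\text{each rule has both queries in $B$, or one in $K$ and one outside $B$.}
\tag{$*$}
\end{equation}

Choose, as a function of $X_S$, a codeword $Y$ with $Y_S=X_S$ whose $i$th symbol
is a most likely value of $X_i$ given $X_S$. Then $\Pr[Y_i\ne X_i]=e_i(S)$. Run
the corrector for $i$, with coins independent of $X$, on the word $Z$ that equals
$Y$ on $B$ and $X$ elsewhere.

If $Y_i=X_i$, then $Y$ and $X$ agree on $S+i$, and hence on $K$. By
\eqref{eq:shape}, the two symbols read both agree with $Y$ or both agree with
$X$. The output is then $X_i$, by the zero-error property. If $Y_i\ne X_i$, the
output is still $X_i$ with probability at least $2/3$, because $Z$ differs from
$X$ only on $B$.

The overall error probability is thus at most $e_i(S)/3$, so some fixed rule errs
with probability at most $e_i(S)/3$ over $X$. By \eqref{eq:shape}, this rule
reads at most one position outside $B$. Call that position $\ell$, taking any
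$\ell\notin B$ if there is none. Since $Y$ is a function of $X_S$, the output of
the rule is a function of $X_{S+\ell}$. So $\ell$ satisfies (b), which
contradicts $\ell\notin B$.
\end{proof}

\section{Proof of lower bound}

\subsection{A counting lemma}

\begin{lemma}\label{lem:count}
Let $S,A\subseteq[n]$ with $A\neq\emptyset$, and let $m>0$. If $S\cup A$
determines every coordinate and $\sum_{i\in A}e_i(S)\le m$, then
$|\cC|\le2\,|\Sigma|^{|S|}\,(n|\Sigma|)^{2m}$.
\end{lemma}

\begin{proof}
Guess each $X_i$, $i\in A$, optimally from $X_S$. By Markov's inequality, at
least half of the codewords cause at most $2m$ wrong guesses. Such a codeword $c$
is specified by $c_S$ together with a list of $\lfloor2m\rfloor$ pairs $(i,c_i)$,
with repetitions allowed, that covers all the wrong guesses.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Here is the precise form of Theorem~\ref{thm:main}, which follows by taking
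$\tau=\delta$ and $|\cC|=2^k$.

\begin{theorem}\label{thm:formal}
If $\cC\subseteq\Sigma^n$ is a zero-error $(2,\tau)$-LCC, then
$\log|\cC|=O\!\left(\frac1\tau\cdot\log n\cdot\log|\Sigma|\right)$.
\end{theorem}

Call a map $r:[n]\to[n]$ a \emph{representation over $S$} if $S+r(j)$ determines
$j$ for every $j\in[n]$. Its \emph{roots} are the elements of its image, and its
\emph{cost} is the sum of $e_i(S)$ over its roots $i$. We prove the following
claim in Section~\ref{sec:step}.

\begin{claim}\label{claim:step}
If there is a representation over $S$ of cost $\Phi$, then for some $\ell\in[n]$
there is a representation over $S+\ell$ of cost at most $(1-\tau/2)\Phi+1/2$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:formal}]
The identity map is a representation over $\emptyset$ of cost at most $n$. Apply
Claim~\ref{claim:step} $t=\lceil(2/\tau)\ln n\rceil$ times. Since
$(1-\tau/2)\Phi+1/2=1/\tau+(1-\tau/2)(\Phi-1/\tau)$, we obtain a representation
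over a set $S$ with $|S|\le t$, of cost at most
\[
1/\tau+(1-\tau/2)^t\,n\;\le\;1/\tau+1\;\le\;2/\tau.
\]
Lemma~\ref{lem:count}, with $A$ the set of roots, gives
$|\cC|\le2\,|\Sigma|^{t}\,(n|\Sigma|)^{4/\tau}$.
\end{proof}

\subsection{Proof of Claim~\ref{claim:step}}\label{sec:step}

\begin{proof}
Let $r$ be the given representation and $A$ its set of roots. For $I\subseteq A$
put $w(I)=\sum_{i\in I}e_i(S)$, so that $\Phi=w(A)$. Apply Lemma~\ref{lem:useful}
to each root $i$ with $K=K_i:=r^{-1}(i)$. For a uniformly random $\ell$, the set
$U$ of roots for which $\ell$ is useful satisfies
\[
\mathbf{E}[w(U)]\;\ge\;\sum_{i\in A}e_i(S)\Big(\tau-\frac{|K_i|}{n}\Big)
\;\ge\;\tau\Phi-1,
\]
because $e_i(S)\le1$ and the sets $K_i$ partition $[n]$. Fix $\ell$ with
$w(U)\ge\tau\Phi-1$.

Let $G\subseteq U$ be the set of roots for which (b) holds. For each
$i\in U\setminus G$, take $j\notin K_i$ as in (a) and put $p(i)=r(j)$. Then
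$p(i)$ is a root other than $i$, and $S+\ell+p(i)$ determines $i$. Split
$U\setminus G$ according to whether $p(i)<i$ or $p(i)>i$, and let $D$ be a part
with $w(D)\ge w(U\setminus G)/2$.

We now eliminate the roots in $D$. To define $r'(j)$, start at $r(j)$ and apply
$p$ for as long as the current root is in $D$. This stops, because the index
always moves in the same direction. Given $X_{S+\ell}$, the symbol at each root
on this path determines the symbol at the previous one. So $r'$ is a
representation over $S+\ell$, and its roots are $A\setminus D$. Its cost is
\[
\sum_{i\in A\setminus D}e_i(S+\ell)
\;\le\;\Phi-w(D)-\tfrac23\,w(G)
\;\le\;\Phi-\tfrac12\,w(U)
\;\le\;\Big(1-\frac\tau2\Big)\Phi+\frac12.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:tight}
When $\tau n\ge4$, the same proof gives
$\log|\cC|=O(\tau^{-1}\log(\tau n)\log|\Sigma|)$. Indeed, the cost is already at
most $2/\tau$ after $\lceil(2/\tau)\ln(\tau n)\rceil$ steps. The wrong guesses in
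Lemma~\ref{lem:count} then form a subset of $[n]$ of size at most $4/\tau$, and
there are at most $(e\tau n/4)^{4/\tau}$ such subsets.

This matches the construction mentioned in \cite{BGT17}, which builds on an
example of Yekhanin. Suppose that $\Sigma=\{0,1\}^b$, that $1/(6\tau)$ is an
integer, and that $6\tau n$ is a power of two. Divide $[n]$ into blocks of length
$6\tau n$, and stack $b$ arbitrary Hadamard codewords in each block. At most a
sixth of any block is corrupted, so the usual Hadamard corrector satisfies
Definition~\ref{def:lcc}. This code has
$\log_2|\cC|=b\log_2(6\tau n)/(6\tau)$.
\end{remark}

\begin{thebibliography}{DGGW20}

\bibitem[BBC+23]{BBC+23}
A.~R. Block, J.~Blocki, K.~Cheng, E.~Grigorescu, X.~Li, Y.~Zheng and M.~Zhu.
On relaxed locally decodable codes for Hamming and insertion-deletion errors.
In \emph{CCC}, 2023. arXiv:2209.08688.

\bibitem[BGT17]{BGT17}
A.~Bhattacharyya, S.~Gopi and A.~Tal.
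Lower bounds for 2-query LCCs over large alphabet.
In \emph{RANDOM}, 2017. arXiv:1611.06980.

\bibitem[DG16]{DG16}
Z.~Dvir and S.~Gopi.
2-server PIR with subpolynomial communication.
\emph{J. ACM}, 63(4), 2016.

\bibitem[DGGW20]{DGGW20}
Z.~Dvir, S.~Gopi, Y.~Gu and A.~Wigderson.
Spanoids -- an abstraction of spanning structures, and a barrier for LCCs.
\emph{SIAM J. Comput.}, 49(3):465--496, 2020. arXiv:1809.10372.

\bibitem[DSW14]{DSW14}
Z.~Dvir, S.~Saraf and A.~Wigderson.
Breaking the quadratic barrier for 3-LCC's over the reals.
In \emph{STOC}, 2014.

\bibitem[GKMM25]{GKMM25}
E.~Grigorescu, V.~M. Kumar, P.~Manohar and G.~Mon.
Relaxed vs.\ full local decodability with few queries: equivalence and
separations for linear codes. arXiv:2511.02633, 2025.

\bibitem[KdW04]{KdW04}
I.~Kerenidis and R.~de Wolf.
Exponential lower bound for 2-query locally decodable codes via a quantum
argument. \emph{J. Comput. Syst. Sci.}, 69(3):395--420, 2004.

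\bibitem[KT00]{KT00}
J.~Katz and L.~Trevisan.
On the efficiency of local decoding procedures for error-correcting codes.
In \emph{STOC}, 2000.

\end{thebibliography}
\end{document}
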